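\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathbb O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}
\newcommand{\W}{\mathcal W}
\newcommand{\hW}{\widehat{\mathcal W}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\sd}{\mathsf d}
\newcommand{\vac}{|0\rangle}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

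\title{The centre of the affine $\W$-algebra of an arbitrary nilpotent element in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the centre of the universal affine $\W$-algebra $\W^k(\g,f)$ in characteristic $p>2h$, for every simple Lie algebra $\g$ with Coxeter number $h$, every nilpotent element $f$, and every level $k$.
We construct a $p$-centre, which is a Frobenius twist of the classical affine $\W$-algebra of $(\g,f)$, and we find a basis of the whole centre over it.
We show that the centre is obtained from that of the affine vertex algebra by restriction to a transversal slice.
In particular, the analogue of Veldkamp's theorem holds for $\W^k(\g,f)$ exactly when $k+h^\vee$ is not a non-zero element of the prime field.
\end{abstract}

\tableofcontents

\section{Introduction}

The representation theory of a simple Lie algebra $\g$ in characteristic $p$ is largely governed by the centre of its enveloping algebra.
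By a theorem of Veldkamp \cite{Vel72}, for $p$ not too small this centre is generated by two subalgebras, the $p$-centre and the Harish-Chandra centre.
This picture was later extended to the finite $\W$-algebra of an arbitrary nilpotent element.
Its $p$-centre was constructed in \cite{Pre10,GT19}, and the analogue of Veldkamp's theorem was proved in \cite{SZ21}.

The affine counterparts of these algebras are the affine vertex algebra $V^k(\g)$ and its quantum Hamiltonian reductions, the affine $\W$-algebras $\W^k(\g,f)$, \cite{KRW03,KW04}.
In characteristic $0$ their centres are trivial unless the level is critical, $k=-h^\vee$.
At the critical level the centre of $V^k(\g)$ was found by Feigin and Frenkel \cite{FF92}, and Arakawa \cite{Ara12} showed that it maps isomorphically onto the centre of $\W^k(\g,f)$ for every $f$.

In characteristic $p$ the centre is large at all levels.
The $p$-centre of $V^k(\g)$ was introduced in \cite{AW16}, and that of the Virasoro vertex algebra was studied in \cite{JLM19}.
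Arakawa, Topley and Villarreal \cite{ATV23} proved Veldkamp's theorem for $V^k(\g)$ at the critical level.
They also found, for $\mathfrak{sl}_2$ and $p=3$, a central element at non-critical level which is not in the $p$-centre.
Recently Dhillon and Losev \cite{DL26} identified the Harish-Chandra centre of $V^k(\g)$ at non-critical level with the algebra of functions on opers, for the Langlands dual group, on the Frobenius twist of the disc.
They expect Veldkamp's theorem to hold at non-integral levels.
These works leave open the problem of describing the centre of the affine $\W$-algebra of a general nilpotent element.

In this paper we solve this problem for all $f$ and all $k$, assuming that $p>2h$.
Let $\W=\W^k(\g,f)$, let $\kappa=k+h^\vee$, and let $d_1,\dots,d_r$ be the degrees of the basic invariants of $\g$.
In Proposition \ref{prop:two} we construct two central subalgebras of $\W$.
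The first one, $Z_p(\W)$, is a Frobenius twist of the classical affine $\W$-algebra of $(\g,f)$.
The second one is a copy of the Harish-Chandra centre of $V^k(\g)$.
Our main result is Theorem \ref{thm:main}.
It gives a surjection $Z(V^k(\g))\to Z(\W)$, and it shows that $Z(\W)$ is a free $Z_p(\W)$-module.
A basis is formed by monomials in the derivatives of $r$ central elements, whose conformal weights are $d_i$ if $\kappa=0$, and $pd_i$ if $\kappa\neq0$.
The two subalgebras generate $Z(\W)$ if and only if $\kappa\notin\F_p^\times$.

In Section \ref{sec:casimir} we study the functions, on the arc space of a transversal slice, which are annihilated by two families of Hamiltonian vector fields.
These come from the two compatible parts $[a,b]$ and $\lambda(a|b)$ of the affine $\lambda$-bracket.
As in \cite{ATV23}, we pass from generic statements to global ones by a lemma of Skryabin \cite{Skr02}.

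In Section \ref{sec:reduction} we carry out quantum Hamiltonian reduction in characteristic $p$.
The zeroth cohomology is now bigger than $\W$, but it is the tensor product of $\W$ with a central polynomial algebra.
This is an affine version of a decomposition found by Premet \cite{Pre10}, and it produces central elements of $\W$ from those of $V^k(\g)$.

In Section \ref{sec:centre} we prove that there are no other central elements.
The key point is that, for $\kappa\neq0$, the symbol of a central element satisfies a second order condition, which can be computed inside the reduction complex.
No free field realization is needed, so all nilpotent elements are treated at once.

\section{Preliminaries}\label{sec:prelim}

\subsection{Vertex algebras and arc spaces}

Throughout the paper $\F$ is an algebraically closed field of characteristic $p$, and $\OO$ is its ring of Witt vectors.
In a vertex superalgebra over $\F$ or $\OO$ we let $\partial^{(n)}a=a_{(-n-1)}\vac$.
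We shall use the commutator and skew-symmetry formulas
\begin{equation}\label{eq:va}
[a_{(n)},b_{(m)}]=\sum_{i\geq0}\binom ni(a_{(i)}b)_{(n+m-i)}\,,\qquad
a_{(n)}b=\pm\sum_{i\geq0}(-1)^{n+i+1}\partial^{(i)}(b_{(n+i)}a)\,,
\end{equation}
where the sign is $-$ only if $a$ and $b$ are both odd.
The \emph{centre} $Z(V)$ of a vertex algebra $V$ consists of the elements $z$ such that $a_{(n)}z=0$ for all $a\in V$ and $n\geq0$.
It is a commutative associative algebra, stable under all $\partial^{(n)}$.

For a smooth affine variety $X$ we denote by $JX$ its arc space, and by $J_lX$ its space of $l$-jets.
For $u\in\F[X]$, the functions $\partial^{(n)}u\in\F[JX]$ are defined by $u(x(t))=\sum_n(\partial^{(n)}u)(x)\,t^n$.
We write $R^p$ for the subring of $p$-th powers of a commutative $\F$-algebra $R$.
A monomial is called \emph{restricted} if all its exponents are less than $p$.

\subsection{Good gradings and transversal slices}\label{sub:slice}

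Let $G$ be a simply connected simple algebraic group over $\F$, of rank $r$, with Coxeter number $h$ and dual Coxeter number $h^\vee$.
We always assume that
\[
p>2h\,.
\]
Let $T$ be a maximal torus, with Lie algebra $\ft$ and Weyl group $\mathsf W$, and let $e_\alpha$ be the root vectors of a Chevalley basis of $\g=\operatorname{Lie}G$.
We identify $\g$ with $\g^*$ by the normalized invariant form $(\cdot|\cdot)$.

We recall some standard facts, see \cite{Vel72,Jan04}.
The algebra $\F[\g]^G\simeq\F[\ft]^{\mathsf W}$ is freely generated by homogeneous polynomials $P_1,\dots,P_r$, of degrees $d_i\leq h$.
If $x\in\g$ is regular, the gradients $\nabla P_i(x)$ form a basis of the centralizer $\g^x$.
The non-regular elements have codimension $3$.
The Jacobian of $P_1,\dots,P_r$ on $\ft$ is a non-zero multiple of the product of the positive roots, and its square $\delta$ defines a reduced divisor in $\ft/\mathsf W$.

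Let $\g=\bigoplus_{j\in\frac12\Z}\g_j$ be a grading in which $\ft$ has degree $0$ and each simple root vector has degree $0$, $\frac12$ or $1$.
In particular $\g_j=0$ for $|j|>h-1$.
We fix $f\in\g_{-1}$ for which this grading is \emph{good}: the map $\ad f:\g_j\to\g_{j-1}$ is injective for $j\geq\frac12$ and surjective for $j\leq\frac12$.
Up to conjugation, every nilpotent element has such a grading, for instance its Dynkin grading, \cite{Pre03}, \cite[Sec.5]{Jan04}.
We allow $f=0$, with the trivial grading.

Let $\n=\g_{>0}$, let $N\subset G$ be the corresponding unipotent subgroup, and let $U\subset\g_{\geq0}$ be a graded complement to $[f,\g]$ in $\g$. Set
\[
S=f+U\ \subset\ M=f+\g_{\geq-\frac12}\,.
\]
For $a\in\g_j$ we let $\Delta_a=1-j$, and we give the function $\partial^{(n)}a\in\F[J\g]$ \emph{degree} $\Delta_a$ and \emph{weight} $\Delta_a+n$.
Both gradings descend to $\F[JM]$ and $\F[JS]$.
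The coordinates on $M$ have weight at least $\frac12$, and those on $S$ have weight at most $h$.
For $\ell\in\F$, the group $JG$ acts by gauge transformations on the space $\ell\partial_t+J\g$ of operators $\ell\partial_t+x(t)$.

\begin{lemma}[cf. \cite{DS85,GG02}]\label{lem:slice}
\begin{enumerate}[(a)]
\item The action maps $N\times S\to M$ and $JN\times(\ell\partial_t+JS)\to\ell\partial_t+JM$ are isomorphisms.
\item The map $G\times S\to\g$ is smooth. The set $S_{\rm reg}$ of regular elements of $S$ has complement of codimension at least $2$, and $P=(P_1,\dots,P_r):S_{\rm reg}\to\ft/\mathsf W$ is smooth.
\item The Lie--Poisson bracket of $\F[\g]$ induces a Poisson bracket on $\F[M]^N=\F[S]$. At every point of $S_{\rm reg}$, its Hamiltonian vector fields span the kernel of $dP$.
\end{enumerate}
\end{lemma}
\begin{proof}
Give the $n$-th derivative of the coordinate of a root subgroup of $N$ of degree $j$ the weight $j+n$.
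The maps in (a) are then weight preserving maps of affine spaces with positive weights, and with finitely many coordinates of each weight.
So it suffices to consider their linear parts.
The first is $(a,u)\mapsto[a,f]+u$, which is bijective because the grading is good.
The second is $(a,u)\mapsto[a,f]+u-\ell a'$.
It is bijective too, since the last term is strictly triangular for the grading of $\g$.

The equality $[\g,x]+U=\g$ holds at $x=f$.
The weights define a $\mathbb G_m$-action which contracts $S$ to $f$, so it holds at every $x\in S$.
This gives the first two claims of (b).
It also shows that $\g^x\to U^*$ is injective, which gives the third.

The ideal of $M$ is generated by the elements $a-(f|a)$, $a\in\g_{\geq1}$.
Hence the bracket of two $N$-invariant functions on $M$ can be computed from arbitrary extensions to $\g$.
For $x\in S$ let $\omega(a,b)=(x|[a,b])$.
The differentials at $x$ of such extensions fill up the $\omega$-orthogonal $\n^\omega$ of $\n$.
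The radical of $\omega$ on $\n$ is $\g_{\geq1}$.
Therefore its radical on $\n^\omega$ is $\n^\omega\cap(\n+\g^x)=\g_{\geq1}+\g^x$.
Since $\g_{\geq1}$ is the conormal space of $M$, the kernel of the Poisson tensor at $x$ is the image of $\g^x$ in $U^*$. This proves (c).
\end{proof}

By (a) we can regard $\F[JS]$ as the subalgebra $\F[JM]^{JN}$ of $\F[JM]$.
The algebra
\[
\W^\ell_{\rm cl}(\g,f)=\F[\ell\partial_t+JM]^{JN}
\]
is the \emph{classical affine $\W$-algebra} of level $\ell$.
It restricts isomorphically onto $\F[\ell\partial_t+JS]$.

\subsection{The $p$-centre and the Harish-Chandra centre of $V^k(\g)$}\label{sub:affine}

Let $\widehat\g=\g[t,t^{-1}]\oplus\F K$ be the affine Lie algebra, and let $V=V^k(\g)$ be its vacuum module of level $k\in\F$. We set
\[
\kappa=k+h^\vee\,,\qquad \ell=k-k^{1/p}\,.
\]
Thus $\ell=0$ if and only if $\kappa\in\F_p$.
In the \emph{standard weight} of $V$, the element $at^{-n}$ has weight $n$.
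The \emph{symbol} of a homogeneous vector is its leading PBW term, viewed in $\F[J\g]$ via $at^{-n-1}\mapsto\partial^{(n)}a$.

For a root $\alpha$, $n\geq0$ and $\tau\in\F$, the automorphism $g_{\alpha,n}(\tau)=\exp(\tau\ad e_\alpha t^n)$ of $\widehat\g$ preserves $\g[t]$, so it acts on $V$.
These operators generate the action of $JG$ on the vectors of any bounded weight.
Their common fixed space
\[
H=V^{JG}
\]
is a vertex subalgebra of $Z(V)$, called the \emph{Harish-Chandra centre}, \cite{ATV23,DL26}.

The Lie algebra $\widehat\g$ is restricted, with $(at^n)^{[p]}=a^{[p]}t^{np}$ and $K^{[p]}=K$.
The map $\xi(x)=x^p-x^{[p]}$ is $p$-semilinear, with values in the centre of $U(\widehat\g)$.
On $V$ we have $\xi(\g[t])=0$ and $\xi(K)=\ell^p$.
The \emph{$p$-centre} $Z_p\subset Z(V)$ is the subalgebra generated by the vectors $\xi(at^{-n-1})\vac$, $n\geq0$, \cite{AW16}.
Their symbols are $(\partial^{(n)}a)^p$, and
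\begin{equation}\label{eq:dxi}
\sum_{n\geq0}z^n\partial^{(n)}\xi(at^{-1})\vac=\sum_{n\geq0}z^{pn}\xi(at^{-n-1})\vac\,.
\end{equation}

\begin{lemma}\label{lem:gauge}
The assignment $\partial^{(n)}a\mapsto\xi(at^{-n-1})\vac$ defines a $p$-semilinear ring isomorphism $\xi:\F[\ell\partial_t+J\g]\to Z_p$, which commutes with all $g_{\alpha,n}(\tau)$.
\end{lemma}
\begin{proof}
The map is bijective, as one sees from the symbols.
The algebra $\F[\ell\partial_t+J\g]$, with its gauge action, is $\operatorname{Sym}(\widehat\g)/(\g[t],K-\ell)$.
So we have to check that $g=g_{\alpha,n}(\tau)$ preserves the restricted structure.

The difference $(gx)^{[p]}-g(x^{[p]})$ lies in the centre $\F K$ of $\widehat\g$, is $p$-semilinear in $x$, and is polynomial in $\tau$ without constant term.
Let $x$ have weight $\beta$ for $T$ and the loop rotations, and let $\hat\alpha$ be the weight of $e_\alpha t^n$.
The coefficient of $\tau^i$ has weight $p\beta+i\hat\alpha$, so it vanishes unless $\beta=-\hat\alpha$.
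In that case $x$ lies in the span of $e_{\pm\alpha}t^{\pm n}$ and their commutator.
This span is a $g$-stable restricted subalgebra, because $n(e_\alpha|e_{-\alpha})\in\F_p$.
It meets $\F K$ trivially, so the difference vanishes again.
\end{proof}

We shall use the following two theorems only through the dimensions of the weight spaces.

\begin{theorem}[\cite{FF92}]\label{thm:FF}
Over a field of characteristic $0$, the centre of $V^{-h^\vee}(\g)$ is a polynomial algebra on homogeneous generators of weights $d_i+m$, where $1\leq i\leq r$ and $m\geq0$.
\end{theorem}

\begin{theorem}[{\cite[Sec.1.1]{DL26}}]\label{thm:DL}
If $p>h$ and $\kappa\neq0$, then $H$ is a polynomial algebra on homogeneous generators of weights $p(d_i+m)$, where $1\leq i\leq r$ and $m\geq0$.
\end{theorem}

Theorem \ref{thm:DL} is the main theorem of \cite{DL26} written in coordinates.
It identifies $\operatorname{Spec}H$ with a space of opers on the Frobenius twisted disc, equivariantly for the automorphisms of the disc, and in particular for the loop rotations.

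\section{Casimir elements on the arc space of a slice}\label{sec:casimir}

\subsection{A lemma on $p$-th powers}

The following is a special case of \cite[Theorem 5.4]{Skr02}. We include the short proof.

\begin{lemma}\label{lem:skr}
Let $R$ be a polynomial algebra over $\F$ in finitely many variables.
Let $q_1,\dots,q_s\in R$ have linearly independent differentials outside a closed subset of codimension at least $2$.
Then the restricted monomials in the $q_i$ form a basis of $R^p[q_1,\dots,q_s]$ over $R^p$.
This algebra contains every $\sigma\in R$ such that $d\sigma$ is in the span of the $dq_i$ on a dense open set.
\end{lemma}
\begin{proof}
Let $E$ be the field of fractions of $R$.
By \cite[Theorem 26.5]{Mat86}, the restricted monomials form a basis of $E^p(q_1,\dots,q_s)$ over $E^p$, and $\sigma$ lies in this field.
Thus $R^p[q_1,\dots,q_s]=R^p[X_1,\dots,X_s]/(X_i^p-q_i^p)$ is a complete intersection.
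Up to sign, the non-zero entries of its Jacobian matrix are the $p$-th powers of the partial derivatives of the $q_i$.
So it is regular in codimension $1$, hence normal.
Since $\sigma$ is integral over it, it contains $\sigma$.
\end{proof}

\subsection{The invariants $Q_i$ and the algebras $\A(S)$ and $\B(S)$}

Let $y_1,\dots,y_r$ be linear coordinates on $\ft$ defined over $\F_p$, and let
\begin{equation}\label{eq:Q}
Q_i=\sum_{b=1}^ry_b\Big(\frac{\partial P_i}{\partial y_b}\Big)^p\,,
\qquad\text{so that}\qquad
dQ_i=\sum_{b=1}^r\Big(\frac{\partial P_i}{\partial y_b}\Big)^pdy_b\,.
\end{equation}
Since $\mathsf W$ acts by matrices over $\F_p$, the polynomial $Q_i$ is $\mathsf W$-invariant.
We regard it as an element of $\F[\g]^G$, of degree $p(d_i-1)+1$, and we set
\begin{equation}\label{eq:c}
P_{i,m}=\partial^{(m)}P_i\,,\qquad c_{i,m}=\partial^{(pm+p-1)}Q_i=\partial^{(pm)}c_{i,0}\qquad(m\geq0)\,.
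\end{equation}
These functions have weights $d_i+m$ and $p(d_i+m)$.
We use the same letters for their restrictions, and we define
\[
\A(S)=\F[JS]^p[c_{i,m}]\ \subset\ \B(S)=\F[JS]^p[P_{i,m}]\ \subset\ \F[JS]\,.
\]
For $f=0$ we have $S=\g$, and we write $\A(\g)$ and $\B(\g)$.

\begin{lemma}\label{lem:indep}
Let $l=pl_0+p-1$ with $l_0\geq0$.
Each of the families $\{P_{i,m}\}_{m\leq l}$ and $\{c_{i,m}\}_{m\leq l_0}$ has linearly independent differentials outside a closed subset of $J_lS$ of codimension at least $2$.
For the second family, this holds at every jet $x$ such that $x(0)\in S_{\rm reg}$ and $\delta(x(t))$ vanishes to order at most $1$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:slice}(b), the $dP_{i,m}$ are independent whenever $x(0)\in S_{\rm reg}$.
The same lemma shows that $\delta$ defines a reduced divisor in $S_{\rm reg}$.
So the equations $\delta=\partial\delta=0$ have codimension at least $2$, and it remains to prove the last claim.

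Write $dQ_i=\sum_ja_{ij}\,dP_j$ with $a_{ij}\in\F[\g]^G$.
Taking determinants in \eqref{eq:Q} gives $\det(a_{ij})=\delta^{(p-1)/2}$.
Extend $x$ to an arc.
Since $P$ is smooth at $x(0)$, a linear relation among the $dc_{i,m}$ at $x$ means that
\[
\res_t\sum_{i,j}\eta_i(t)\,a_{ij}(x(t))\,v_j(t)=0\qquad\text{for all }v_j\in\F[[t]]\,,
\]
where $\eta_i\in t^{-p}\F[t^{-p}]$.
Then $\sum_i\eta_ia_{ij}(x(t))\in\F[[t]]$ for all $j$.
Multiplying by the adjugate matrix, we get $\eta_i\,\delta(x(t))^{(p-1)/2}\in\F[[t]]$.
Hence $\eta_i$ has a pole of order at most $(p-1)/2$, which forces $\eta_i=0$.
\end{proof}

\subsection{Two families of Hamiltonian vector fields}

For $u\in\F[S]$, let $X_u$ be its Hamiltonian vector field on $S$.
For $n\geq0$ we define vector fields $X_{u,n}$ on $JS$, and $D_{j,n}$ on $J\g$, by
\begin{equation}\label{eq:fields}
X_{u,n}:\ x(t)\mapsto t^nX_u(x(t))\,,\qquad
D_{j,n}:\ x(t)\mapsto\frac d{dt}\big(t^n\nabla P_j(x(t))\big)\,.
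\end{equation}
The latter are the Hamiltonian vector fields of $P_j$ for the constant $\lambda$-bracket $\{a_\lambda b\}=\lambda(a|b)$.

\begin{proposition}\label{prop:casimir}
\begin{enumerate}[(a)]
\item The restricted monomials in the $P_{i,m}$ (resp. the $c_{i,m}$) form a basis of $\B(S)$ (resp. $\A(S)$) over $\F[JS]^p$.
\item If $\sigma\in\F[JS]$ is annihilated by all $X_{u,n}$, then $\sigma\in\B(S)$.
\item If $\sigma\in\B(\g)$ and all $D_{j,n}\sigma$ vanish on $JS$, then $\sigma|_{JS}\in\A(S)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Each claim involves finitely many functions at a time, so we can apply Lemmas \ref{lem:skr} and \ref{lem:indep} on $J_lS$ with $l$ large.
This gives (a).
By Lemma \ref{lem:slice}(c), at a jet with $x(0)\in S_{\rm reg}$ the $X_{u,n}$ span the common kernel of the $dP_{i,m}$.
This gives (b).

For (c), write $\sigma$ as a polynomial in the $P_{i,m}$ with coefficients in $\F[J\g]^p$, and let $\sigma_{i,m}$ be the partial derivatives of this polynomial.
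Then $d\sigma=\sum\sigma_{i,m}dP_{i,m}$.
Let $x\in JS$ be such that $x(0)$ is regular semisimple.
Since $G\times\ft_{\rm reg}\to\g$ is smooth, we can write $x=\Ad_gy$ with $g\in G(\F[[t]])$ and $y\in\ft[[t]]$.
We have
\[
\sum_{m\geq0}(D_{j,n}P_{i,m})(x)\,t^m=\Big(\nabla P_i(x)\,\Big|\,\frac d{dt}\big(t^n\nabla P_j(x)\big)\Big)\,.
\]
This series does not change if we replace $x$ by $y$.
Indeed, the difference is $t^n\big(\nabla P_i(y)\big|[g^{-1}g',\nabla P_j(y)]\big)$, which vanishes because the two gradients commute.

Consequently, the covector $\eta=\sum\sigma_{i,m}(x)\,dP_{i,m}$ on $J\ft$ at $y$ annihilates all the vectors $\frac d{dt}(t^n\nabla P_j(y))$.
The $\nabla P_j(y)$ form a basis of $\ft[[t]]$ over $\F[[t]]$, so $\eta$ annihilates all derivatives.
Hence $\eta$ lies in the span of the covectors $d(\partial^{(pm+p-1)}y_b)$, where $m\leq l_0$ and $1\leq b\leq r$.
By \eqref{eq:Q}, the $dc_{i,m}$ with $m\leq l_0$ lie in this span.
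They form a basis of it, because the matrix $\big((\partial P_i/\partial y_b)(y(t))^p\big)$ is invertible over $\F[[t^p]]$.

So $\eta$ is a linear combination of the $dc_{i,m}$.
Since $\ft_{\rm reg}\to\ft/\mathsf W$ is \'etale, the same relation holds on $J(\ft/\mathsf W)$ at $P(y)=P(x)$.
Pulling it back to $JS$, we see that $d(\sigma|_{JS})$ is in the span of the $dc_{i,m}$ at $x$.
Lemma \ref{lem:skr} now gives (c).
\end{proof}

\section{Quantum Hamiltonian reduction in characteristic $p$}\label{sec:reduction}

\subsection{The reduction complex and its filtration}

Let $\{e_\alpha\}$ be the root vectors in $\n$.
Let $C$ be the tensor product of $V$ with the free field vertex superalgebra generated by even elements $\Phi_a$, $a\in\g_{1/2}$, and odd elements $\varphi_a$, $a\in\n$, and $\varphi^\alpha$.
Here $\Phi_a$ and $\varphi_a$ are linear in $a$, and the non-zero $\lambda$-brackets are given by
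\[
[{\Phi_a}_\lambda\Phi_b]=-(f|[a,b])\,,\qquad[{\varphi_{e_\alpha}}_\lambda\varphi^\beta]=\delta_{\alpha\beta}\,.
\]
We extend $\Phi$ and $\varphi$ by zero to the other components of $\g$.
For $a\in\n$ let $\theta_a=a-(f|a)+\Phi_a$. The differential of $C$ is
\[
\sd=\mathsf q_{(0)}\,,\qquad
\mathsf q=\sum_\alpha:\!\theta_{e_\alpha}\varphi^\alpha\!:-\frac12\sum_{\alpha,\beta}:\!\varphi_{[e_\alpha,e_\beta]}\varphi^\alpha\varphi^\beta\!:\,.
\]
This is the complex of \cite{KRW03} for the element $-f$, which is conjugate to $f$.
It is graded by \emph{charge}, with $\varphi^\alpha$ of charge $1$ and $\varphi_a$ of charge $-1$.

We fix lifts of $k$ and of $f\in\g_{-1}$ to $\OO$, using the Chevalley basis.
The grading remains good for the lifted element.
The same formulas define a complex $C_\OO$, free over $\OO$, with $C=C_\OO/pC_\OO$.
Identities with coefficients in $\OO$ which hold in characteristic $0$ therefore hold in $C$.

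For $a\in\g_j$ and $e_\alpha\in\g_j$, the generators $a$ and $\varphi_a$ have weight $1-j$, while $\varphi^\alpha$ has weight $j$, and $\Phi_a$ has weight $\frac12$.
Then $\mathsf q$ has weight $1$.
Let $F_\mu C$ be the span of the vectors $x^1_{(-n_1)}\cdots x^s_{(-n_s)}\vac$, $n_i\geq1$, where the $x^i$ are generators whose weights add up to at most $\mu$.
By \eqref{eq:va},
\begin{equation}\label{eq:filt}
(F_\mu)_{(n)}F_\nu\subset F_{\mu+\nu}\ \text{ for all }n\,,\qquad
(F_\mu)_{(n)}F_\nu\subset F_{\mu+\nu-1}\ \text{ for }n\geq0\,.
\end{equation}
In particular $\sd$ preserves the filtration.
By the PBW theorem, $\gr C$ is the free supercommutative algebra on the derivatives of the generators.

A non-zero vector of weight $\Delta$ has filtration degree in $\Delta-\Z_{\geq0}$, and its \emph{symbol} in $\gr C$ consists of its terms with the fewest derivatives.
For vectors of $V$ which are homogeneous for the standard weight and for $T$, this is the symbol defined in Section \ref{sub:affine}.

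For $a\in\g$ let $J^a=a+\sum_\beta:\!\varphi_{[a,e_\beta]}\varphi^\beta\!:$.
We recall the following facts from \cite[Sec.2 and 4]{KW04}.
For $a,b\in\n$,
\begin{equation}\label{eq:plus}
\sd\varphi_a=J^a-(f|a)+\Phi_a\,,\qquad
[{\sd\varphi_a}_\lambda\varphi_b]=\varphi_{[a,b]}\,,\qquad
[{\sd\varphi_a}_\lambda\sd\varphi_b]=\sd\varphi_{[a,b]}\,.
\end{equation}
The $\lambda$-brackets of the elements $J^a$ ($a\in\g_{\leq0}$), $\Phi_a$ and $\varphi^\alpha$ are linear combinations of these elements and $\vac$.
The vertex subalgebra $C_-$ which they generate is stable under $\sd$.
Note that $C_-$ has no negative charges, and that its generators have positive weights.
We denote by $C_-^0$ its part of charge $0$.

The next lemma is a filtered version of the decomposition used in \cite{dBT94,KW04}.

\begin{lemma}\label{lem:rho}
There is a decomposition of filtered complexes $C=C_-\oplus I$, defined over $\OO$, with the following properties. Let $\rho:C\to C_-$ be the projection.
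\begin{enumerate}[(a)]
\item Every complex $F_\mu I$ is acyclic.
\item $\gr I$ is the ideal generated by the derivatives of the $\varphi_a$ and the $\theta_a$, $a\in\n$. Thus $\gr C^0_-\simeq\F[JM]$, and on $\F[J\g]$ the map $\gr\rho$ is the restriction to $JM$.
\item On $\F[JM]$, the map $\gr\sd$ is the Chevalley--Eilenberg differential for the action of $\n[[t]]$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:plus}, the negative modes of the $\varphi_a$ and the $\sd\varphi_a$ span a differential Lie superalgebra $\mathfrak a$.
Consider the ordered monomials in these modes, followed by the negative modes of the generators of $C_-$.
They form a basis of $C$, also over $\OO$.
Indeed, if we count each current $a\in\g$ three times and each free field once, their leading terms are the usual PBW monomials.
So $C=U(\mathfrak a)\otimes C_-$ as a complex, and we let $I=\mathfrak aU(\mathfrak a)\otimes C_-$.

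The symbols of the new generators and of their derivatives freely generate $\gr C$.
Hence each $F_\mu C$ is spanned by a subset of the new basis.
This shows that the decomposition is filtered, and that $\gr I$ is as stated.
Modulo $\gr I$ we have $a=(f|a)$ for $a\in\g_{\geq1}$ and $\Phi_a=-a$ for $a\in\g_{1/2}$, which gives the rest of (b).
Part (c) follows from (b), since the symbol of $\sd a$ is $\sum_\alpha\varphi^\alpha[e_\alpha,a]$ for $a\in\g$.

For (a), filter $F_\mu I$ by the PBW filtration of $U(\mathfrak a)$, which is exhaustive and bounded below.
The associated graded complex is $F_\mu(\operatorname{Sym}^{>0}(\mathfrak a)\otimes C_-)$.
Now $\operatorname{Sym}(\mathfrak a)$ is the Koszul resolution of $\F$ over the polynomial algebra on the modes of the $\sd\varphi_a$.
So, in any characteristic, $\operatorname{Sym}^{>0}(\mathfrak a)$ has a contracting homotopy preserving all degrees.
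Its tensor product with the identity contracts the associated graded complex.
\end{proof}

By Lemma \ref{lem:rho}(a), the zeroth cohomology of $C$ is the vertex algebra
\[
\hW=\ker(\sd|_{C^0_-})\,.
\]
For a cocycle $v$ of charge $0$, the vector $\rho(v)$ is the unique element of $\hW$ cohomologous to $v$.
So $\rho$ is a homomorphism on such cocycles.
The elements of $Z(V)$ are central in $C$, hence they are cocycles, and we obtain a homomorphism $\rho:Z(V)\to Z(\hW)$.

\subsection{The modular $\W$-algebra and the homomorphism $\Psi$}

Let $\W_\OO$ be the kernel of $\sd$ on $C^0_{-,\OO}$.
It is a saturated $\OO$-submodule, and it is a lattice in the usual affine $\W$-algebra over the field of fractions of $\OO$.

\begin{definition}
The \emph{affine $\W$-algebra} over $\F$ is $\W=\W^k(\g,f)=\W_\OO/p\W_\OO\subset\hW$.
\end{definition}

In characteristic $0$, at any level, the affine $\W$-algebra is freely generated by $\dim U_j$ elements of weight $1+j$, for $j\geq0$, see \cite[Theorem 4.1]{KW04} and \cite{DSK06}.
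Hence $\W$ and $\F[JS]$ have the same dimension in each weight.

Let $e_\alpha\in\n$, let $n\geq0$, and let $X=(\sd\varphi_{e_\alpha})_{(n)}$.
The derivation $\ad X$ preserves the span of the identity and of the modes of the generators of $C_\OO$.
On this span it satisfies $(\ad X)^4=0$, and it maps annihilation modes to annihilation modes.
Since $p\geq5$, the operator $\exp(\tau X)$ is therefore defined on $C_\OO$ and on $C$.
It commutes with $\sd$, and on $V\subset C$ it equals $g_{\alpha,n}(\tau)$.
We use the notation $g_{\alpha,n}(\tau)$ also for the induced operator $\rho\circ\exp(\tau X)$ on $\hW$.
By construction, $\rho:Z(V)\to\hW$ commutes with these operators.

Finally, let $\{v_b\}$ be a homogeneous basis of $U^\perp\cap\g_{\leq1/2}$, so that the $v_b$ are linear equations for $S$ in $M$. Set
\[
Y_{b,n}=\rho\big(\xi(v_bt^{-n-1})\vac\big)\in Z(\hW)\qquad(n\geq0)\,.
\]

\begin{proposition}\label{prop:W}
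\begin{enumerate}[(a)]
\item $\gr\W=\F[JS]$.
\item The $Y_{b,n}$ are algebraically independent, and $\hW=\W\otimes\F[Y_{b,n}]$.
\item $\W$ is the common fixed space in $\hW$ of the operators $g_{\alpha,n}(\tau)$, $e_\alpha\in\n$. In particular, it does not depend on the lifts of $k$ and $f$.
\end{enumerate}
\end{proposition}
\begin{proof}
The coordinates of $S$, viewed as $N$-invariant functions, form together with the $v_b$ a coordinate system on $M$.
This holds because they are homogeneous, and their differentials at $f$ form a basis.
By Lemmas \ref{lem:rho}(c) and \ref{lem:slice}(a),
\begin{equation}\label{eq:upper}
\gr\hW\subset\F[JM]^{\n[[t]]}=\F[JS]\cdot\F[JM]^p=\F[JS]\otimes\F\big[(\partial^{(n)}v_b)^p\big]\,.
\end{equation}
The generators of the last factor have weight at least $p/2>h$.
So, in weights at most $h$, we have $\gr\W\subset\F[JS]$, and equality holds by comparing dimensions.
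Thus $\gr\W$ contains the coordinates of $S$.
Being closed under products and derivatives, it contains $\F[JS]$.
Comparing dimensions once more, we get (a).

The symbol of $Y_{b,n}$ is $(\partial^{(n)}v_b)^p$. So (b) follows from (a) and \eqref{eq:upper}.

Let $w\in\W_\OO$ and $i\geq1$.
Since $X=[\sd,(\varphi_{e_\alpha})_{(n)}]$, the vector $X^iw$ is a coboundary, and so $\rho(X^iw)=0$.
As $C_\OO$ has no torsion, $\rho(X^iw/i!)=0$.
Hence $\W$ is fixed.

Conversely, let $e_\alpha\in\g_j$.
The coefficient of $\tau^i$ in $\exp(\tau X)$ is homogeneous, and it lowers the filtration by $ij$.
The induced automorphism of $\gr C$ preserves $\gr I$, by \eqref{eq:plus}, and on $\F[J\g]$ it is given by the adjoint action.
So the symbol of a fixed homogeneous vector of $\hW$ is a function on $JM$ invariant under all root subgroups of $JN$.
It therefore lies in $\F[JS]=\gr\W$, and (c) follows.
\end{proof}

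By \eqref{eq:dxi}, the span of the $Y_{b,n}$ is stable under derivatives.
Setting them equal to zero gives a homomorphism of vertex algebras $\varepsilon:\hW\to\W$, which is the identity on $\W$. We define
\begin{equation}\label{eq:Psi}
\Psi=\varepsilon\circ\rho:\ Z(V)\longrightarrow Z(\W)\,.
\end{equation}
This homomorphism preserves the weights and the filtration of $C$. \emph{On symbols it is the restriction from $J\g$ to $JS$.}

\subsection{The $p$-centre and the Harish-Chandra centre of $\W^k(\g,f)$}

We define the \emph{$p$-centre} and the \emph{Harish-Chandra centre} of $\W$ by
\[
Z_p(\W)=\W\cap\rho(Z_p)\,,\qquad Z_{\rm HC}(\W)=\rho(H)\,.
\]
Neither definition involves the choice of $U$.

\begin{proposition}\label{prop:two}
\begin{enumerate}[(a)]
\item The map $\rho\circ\xi$ induces a $p$-semilinear isomorphism $\W^\ell_{\rm cl}(\g,f)\to Z_p(\W)$. Moreover, $Z_p(\W)=\Psi(Z_p)$ and $\gr Z_p(\W)=\F[JS]^p$.
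\item $Z_{\rm HC}(\W)$ is contained in $Z(\W)$, and $\rho=\Psi:H\to Z_{\rm HC}(\W)$ is an isomorphism.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $a\in\g_j$ with $j\geq1$.
The vector $\rho(\xi(at^{-1})\vac)$ has weight $p(1-j)\leq0$, so it is a multiple of $\vac$.
By Lemma \ref{lem:rho}(b) it equals $(f|a)^p\vac$.
In view of \eqref{eq:dxi}, the map $\rho\circ\xi$ thus factors through $\F[\ell\partial_t+JM]$.
The resulting map is injective, as one sees from the symbols, and it is equivariant by Lemma \ref{lem:gauge}.
So the first claim of (a) follows from Proposition \ref{prop:W}(c).

By Lemma \ref{lem:slice}(a), $\F[\ell\partial_t+JM]$ is the direct sum of $\W^\ell_{\rm cl}(\g,f)$ and of the ideal generated by the $\partial^{(n)}v_b$.
This gives $\Psi(Z_p)=Z_p(\W)$.
It also shows that $Z_p(\W)$ is generated by the vectors $\Psi(\xi(at^{-n-1})\vac)$, where $a$ runs over a homogeneous basis of a complement to $U^\perp$.
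Their symbols are the $p$-th powers of a system of coordinates on $JS$. This completes (a).

By Proposition \ref{prop:W}(c) we have $\rho(H)\subset\W$, so $\rho=\Psi$ on $H$.
The symbol of a non-zero homogeneous element of $H$ is a non-zero $JG$-invariant function on $J\g$.
Its restriction to $JS$ is non-zero, since $J_lG\times J_lS\to J_l\g$ is dominant by Lemma \ref{lem:slice}(b).
Hence $\Psi$ is injective on $H$.
\end{proof}

\section{The centre of $\W^k(\g,f)$}\label{sec:centre}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $p>2h$, let $f\in\g$ be any nilpotent element, with a good grading as in Section \ref{sub:slice}, and let $k\in\F$. Set $\W=\W^k(\g,f)$ and $\kappa=k+h^\vee$.
\begin{enumerate}[(a)]
\item The homomorphism $\Psi:Z(V)\to Z(\W)$ is surjective, and it induces an isomorphism
\[
Z_p(\W)\otimes_{Z_p}Z(V)\simeq Z(\W)\,.
\]
\item If $\kappa=0$, then $\gr Z(\W)=\B(S)$. There are central elements $z_1,\dots,z_r$, of weights $d_i$ and symbols $P_i$, such that the restricted monomials in the $\partial^{(m)}z_i$, $m\geq0$, form a basis of $Z(\W)$ over $Z_p(\W)$.
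\item If $\kappa\neq0$, then $\gr Z(\W)=\A(S)$. There are central elements $z_1,\dots,z_r$, of weights $pd_i$ and symbols $\partial^{(p-1)}Q_i$, such that the restricted monomials in the $\partial^{(pm)}z_i$, $m\geq0$, form a basis of $Z(\W)$ over $Z_p(\W)$.
\item If $\kappa\notin\F_p^\times$, multiplication gives an isomorphism
\[
Z_p(\W)\otimes_{Z_p\cap H}Z_{\rm HC}(\W)\simeq Z(\W)\,.
\]
If $\kappa\in\F_p^\times$, then $Z_{\rm HC}(\W)\subset Z_p(\W)\neq Z(\W)$.
\end{enumerate}
\end{theorem}

We prove the theorem through a sequence of lemmas.
Those of Section \ref{sub:upper} bound $\gr Z(\W)$ from above, and those of Section \ref{sub:lower} supply the central elements.

\subsection{Symbols of central elements}\label{sub:upper}

\begin{lemma}\label{lem:first}
At every level, $\gr Z(\W)\subset\B(S)$.
\end{lemma}
\begin{proof}
Let $w,w'\in\W$ be homogeneous, of weights $\Delta,\Delta'$, with symbols $u,u'\in\F[S]$.
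For $i\geq1$ the vector $w_{(i)}w'$ has weight, and hence degree, at most $\Delta+\Delta'-2$.

We claim that the class of $w_{(0)}w'$ in degree $\Delta+\Delta'-1$ is the bracket $\{u,u'\}$ of Lemma \ref{lem:slice}(c).
By the $\lambda$-brackets of $C_-^0$, this class is computed in the Poisson subalgebra $\operatorname{Sym}(\g_{\leq0})\otimes\F[\Phi]$ of $\F[\g]\otimes\F[\Phi]$.
The ideal generated by the $\theta_a$ is closed under the bracket, and its quotient is $\F[M]$.
Any representative of an $N$-invariant function normalizes this ideal.
So we may use representatives of $u$ and $u'$ in $\F[\g]$ instead, which proves the claim.

By \eqref{eq:va} and \eqref{eq:filt}, the operator $w_{(n)}$, $n\geq0$, therefore induces the derivation $X_{u,n}$ on $\gr\W$.
These derivations annihilate the symbol of any central element, and we conclude by Proposition \ref{prop:casimir}(b).
\end{proof}

\begin{lemma}\label{lem:SS}
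For $\kappa=0$, there are elements $s_1,\dots,s_r\in H$ of weights $d_i$ and symbols $P_i$.
\end{lemma}
\begin{proof}
Lift $k$ to $-h^\vee\in\OO$.
The centre of the affine vertex algebra over $\OO$ is a saturated submodule, fixed by all $g_{\alpha,n}(\tau)$.
By Theorem \ref{thm:FF}, its reduction is a subspace of $H$ with the same dimension as $\F[P_{i,m}]$ in each weight.
By Lemma \ref{lem:first} for $f=0$, its symbols lie in $\B(\g)$, which coincides with $\F[P_{i,m}]$ in weights less than $p$.
Since $d_i<p$, each $P_i$ occurs as a symbol.
\end{proof}

As a vector space, $V=U(t^{-1}\g[t^{-1}])$ does not depend on $k$.
So we can regard the $s_i$ as $T$-invariant vectors of $V$ at any level.
We say that $u\in F_\mu C$ is \emph{almost central of degree $\mu$} if
\[
u_{(n)}F_\nu C\subset F_{\mu+\nu-2}C\qquad\text{for all }\nu\text{ and all }n\geq0\,.
\]
By skew-symmetry, it is equivalent to ask that $(F_\nu C)_{(n)}u\subset F_{\mu+\nu-2}C$.

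\begin{lemma}\label{lem:almost}
\begin{enumerate}[(a)]
\item The vector $s_j$ is almost central of degree $d_j$. For $n\geq0$, the operator of degree $d_j-2$ induced by $(s_j)_{(n)}$ on $\F[J\g]$ is $\kappa D_{j,n}$.
\item Every element of $\B(\g)$ which is homogeneous of weight $\Delta$ and degree $\mu$ is the symbol of an almost central vector of $V$ of weight $\Delta$ and degree $\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $a\in\g$ be homogeneous.
The operator $a_{(0)}$ does not depend on $k$, so $a_{(0)}s_j=0$.
The operator $a_{(1)}$ is an affine function of $k$, and it kills $s_j$ when $\kappa=0$.
On leading PBW terms, its coefficient of $k$ is the derivative in the direction $a$.
Hence the class of $a_{(1)}s_j$ in degree $d_j+\Delta_a-2$ is $\kappa(a|\nabla P_j)$.
For $n\geq2$ the vector $a_{(n)}s_j$ has smaller weight, and so smaller degree.

By skew-symmetry, the classes of $(s_j)_{(0)}a$ and $(s_j)_{(1)}a$ in this degree are $\kappa\,\partial(a|\nabla P_j)$ and $\kappa(a|\nabla P_j)$, and those of the higher products vanish.
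Also, $s_j$ commutes with the free fields.
The commutator formula now shows that $s_j$ is almost central, and that $(s_j)_{(n)}$ induces a derivation.
This derivation sends $\partial^{(m)}a$ to the coefficient of $t^m$ in $\kappa\frac d{dt}\big(t^n(a|\nabla P_j(x(t)))\big)$. This proves (a).

By \eqref{eq:va}, derivatives and normally ordered products of almost central vectors are almost central, and the degrees add up.
Part (b) follows by taking products of the $\partial^{(m)}s_i$ and of the central vectors $\xi(at^{-n-1})\vac$.
\end{proof}

For $\kappa\neq0$ the $s_j$ need not be cocycles. The next lemma corrects this without changing their symbols.

\begin{lemma}\label{lem:correct}
Let $u\in V$ be almost central of degree $\mu$, and let $w\in F_\mu\W$.
Assume that $u$ and $w$ are homogeneous of the same weight, and that $w-\rho(u)\in F_{\mu-1}C$.
Then $w$ is cohomologous to a cocycle in $u+F_{\mu-1}C$.
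\end{lemma}
\begin{proof}
Since $\mathsf q\in F_1C$ and $u$ is almost central, we have $\sd u\in F_{\mu-1}C$.
Let $u'=u-\rho(u)\in I$.
Then $\sd u'$ is a cocycle in $F_{\mu-1}I$.
By Lemma \ref{lem:rho}(a), $\sd u'=\sd u''$ for some $u''\in F_{\mu-1}I$ of charge $0$, and $u'-u''$ is a coboundary.
The required cocycle is
\[
w+u'-u''=u+(w-\rho(u))-u''\,.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:second}
If $\kappa\neq0$, then $\gr Z(\W)\subset\A(S)$.
\end{lemma}
\begin{proof}
Let $z\in Z(\W)$ be homogeneous, of degree $\mu$.
By Lemma \ref{lem:first}, its symbol, as a function on $JM$, is a polynomial in the $P_{i,m}$ with coefficients in $\F[JM]^p$.
So it is the restriction of a homogeneous element $\sigma\in\B(\g)$.
Let $u$ be an almost central vector with symbol $\sigma$, as in Lemma \ref{lem:almost}(b).
By Proposition \ref{prop:W}(a), we can also choose $w_j\in\W$ of weight $d_j$ with symbol $P_j|_M$.

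By Lemma \ref{lem:correct}, $z$ and $w_j$ are cohomologous to cocycles $u+u'$ and $s_j+s'$, where $u'\in F_{\mu-1}C$ and $s'\in F_{d_j-1}C$.
Therefore, for $n\geq0$,
\begin{equation}\label{eq:zero}
\rho\big((s_j+s')_{(n)}(u+u')\big)=(w_j)_{(n)}z=0\,.
\end{equation}
The terms $(s_j)_{(n)}u'$ and $s'_{(n)}u$ lie in $F_{d_j+\mu-3}C$, because $s_j$ and $u$ are almost central.
So does $s'_{(n)}u'$, by \eqref{eq:filt}.
Hence, by Lemmas \ref{lem:almost}(a) and \ref{lem:rho}(b), the class of \eqref{eq:zero} in degree $d_j+\mu-2$ is
\[
\kappa\,(D_{j,n}\sigma)|_{JM}=0\,.
\]
Proposition \ref{prop:casimir}(c) now shows that the symbol $\sigma|_{JS}$ of $z$ lies in $\A(S)$.
\end{proof}

\subsection{Existence of central elements}\label{sub:lower}

In this subsection we work in $V$, with its standard weight.

\begin{lemma}\label{lem:inj}
If $\kappa\notin\F_p$, the multiplication map $Z_p\otimes H\to Z(V)$ is injective in weights less than $p^2$.
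\end{lemma}
\begin{proof}
The kernel is graded, and it is stable under the operators $g_{\alpha,n}(\tau)\otimes1$.
By Lemma \ref{lem:gauge}, the coefficient of $\tau^p$ in the action of $g_{\alpha,n}(\tau)$ on $Z_p$ corresponds to the infinitesimal gauge action of $e_\alpha t^n$ on $\F[\ell\partial_t+J\g]$.
The elements $e_\alpha t^n$ generate $\g[t]$, so the kernel is stable under the resulting action of $\g[t]$.

Suppose that the kernel has a non-zero homogeneous element of weight less than $p^2$, and choose one of minimal weight.
Write it as $\sum_b\xi(u_b)\otimes h_b$, with homogeneous $u_b$ and linearly independent homogeneous $h_b\in H$.
Each $u_b$ has weight less than $p$.
By minimality, it is annihilated by $t\g[t]$.

For $n\geq1$, the element $at^n$ acts as the sum of two operators.
One preserves the polynomial degree.
The other is $n\ell$ times the partial derivative, in the direction $a$, with respect to the variables of weight $n$.
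Since $\ell\neq0$, the component of $u_b$ of lowest polynomial degree is annihilated by all partial derivatives.
Its degree is less than $p$, so it is constant.
As $u_b$ is homogeneous for the weight, $u_b$ itself is constant.
This contradicts the independence of the $h_b$.
\end{proof}

\begin{lemma}\label{lem:affine}
We have $\gr Z(V)=\B(\g)$ if $\kappa=0$, and $\gr Z(V)=\A(\g)$ if $\kappa\neq0$.
Moreover, $Z(V)=Z_pH$ if $\kappa\notin\F_p^\times$, while $H\subset Z_p$ if $\kappa\in\F_p^\times$.
\end{lemma}
\begin{proof}
For $\kappa=0$, Lemmas \ref{lem:SS} and \ref{lem:first} give $\B(\g)\subset\gr(Z_pH)\subset\gr Z(V)\subset\B(\g)$, and the claims follow.

For $\kappa\neq0$ we have $\gr Z(V)\subset\A(\g)$, by Lemma \ref{lem:second} with $f=0$.
Assume first that $\kappa\notin\F_p$.
By Theorem \ref{thm:DL}, the free generators of $H$ have the same weights as the $c_{i,m}$.
So in each weight the dimension of $\A(\g)$ is at most that of $Z_p\otimes H$.
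By Lemma \ref{lem:inj}, it follows that $\gr(Z_pH)=\A(\g)$ in weights less than $p^2$.
In particular $\gr(Z_pH)$ contains each $c_{i,0}$, whose weight is $pd_i<p^2$.
Since it contains $\F[J\g]^p$ and is closed under products and derivatives, it contains $\A(\g)$.
Hence $Z(V)=Z_pH$ and $\gr Z(V)=\A(\g)$.

Now let $\kappa\in\F_p^\times$.
Each weight space of $Z(V)$ is the kernel of a linear map between fixed finite-dimensional spaces, depending polynomially on $k$.
Its dimension is thus at least the generic one, which we have just computed.
So $\gr Z(V)=\A(\g)$ in this case too.
Finally, here $\ell=0$, so by Lemma \ref{lem:gauge} the algebra $\xi(\F[P_{i,m}])$ lies in $Z_p\cap H$.
By Theorem \ref{thm:DL} it has the same dimension as $H$ in each weight.
Therefore $H\subset Z_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\kappa\neq0$.
By Lemma \ref{lem:affine}, we can choose $T$-invariant vectors $\zeta_i\in Z(V)$ of weights $pd_i$ with symbols $c_{i,0}$.
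Let $z_i=\Psi(\zeta_i)$.
The symbol of $\partial^{(pm)}z_i$ is $c_{i,m}|_{JS}$.
Together with Proposition \ref{prop:two}(a) and Lemma \ref{lem:second}, this gives
\[
\A(S)\subset\gr\Psi(Z(V))\subset\gr Z(\W)\subset\A(S)\,.
\]
The weight spaces of $\W$ are finite-dimensional, so $\Psi$ is surjective.
By Proposition \ref{prop:casimir}(a), the restricted monomials in the $\partial^{(pm)}z_i$ form a basis of $Z(\W)$ over $Z_p(\W)$.
This proves (c).
The proof of (b) is the same, with $\zeta_i=s_i$, and with Lemma \ref{lem:first} in place of Lemma \ref{lem:second}.

For $f=0$, these arguments give a basis of $Z(V)$ over $Z_p$, and $\Psi$ maps it to our basis of $Z(\W)$ over $Z_p(\W)$.
This proves (a).

Let $\kappa\notin\F_p^\times$, and let $Z_p^+$ be the part of $Z_p$ of positive standard weight.
Since $Z(V)=Z_pH$, each element of our basis of $Z(V)$ is congruent, modulo $Z_p^+Z(V)$, to an element of $H$ of the same weight.
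By the graded Nakayama lemma, $Z(V)$ has a basis over $Z_p$ which is contained in $H$.
Taking $JG$-invariants, we see that it is also a basis of $H$ over $Z_p\cap H$.
Hence $Z(V)\simeq Z_p\otimes_{Z_p\cap H}H$.
The first claim of (d) now follows from (a) and Proposition \ref{prop:two}(b).
The second one follows from (c) and from the inclusion $H\subset Z_p$ of Lemma \ref{lem:affine}.
\end{proof}

\begin{remark}
Let $\Delta_1,\dots,\Delta_s$ be the weights of the free generators of $\W$.
Set $e=1$ if $\kappa=0$, and $e=p$ otherwise.
By Theorem \ref{thm:main}, the character of the centre is
\[
\sum_\Delta\dim Z(\W)_\Delta\,q^\Delta=
\prod_{m\geq0}\Bigg(\prod_{b=1}^s\frac1{1-q^{p(\Delta_b+m)}}\ \prod_{i=1}^r\frac{1-q^{pe(d_i+m)}}{1-q^{e(d_i+m)}}\Bigg)\,.
\]
It is the same at all non-critical levels, including those where Veldkamp's theorem fails.
\end{remark}

\begin{remark}
The bound $p>2h$ enters in Proposition \ref{prop:W}, where it separates the weights of the generators of $\W$ from those of the $Y_{b,n}$.
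We make no claim for smaller primes.
\end{remark}

\begin{example}[$\mathfrak{sl}_n$ with an arbitrary nilpotent element]
Let $p>2n$ and $P_i=\frac1{i+1}\tr x^{i+1}$, for $1\leq i\leq n-1$.
Formula \eqref{eq:Q} gives $Q_i=\tr x^{pi+1}$.
So, for every $f$ and every $k\neq-n$, the centre of $\W^k(\mathfrak{sl}_n,f)$ is generated, as a vertex algebra, by the $p$-centre and by $n-1$ elements with symbols
\[
\partial^{(p-1)}\tr x^{pi+1}\big|_{JS}\,,\qquad 1\leq i\leq n-1\,.
\]
\end{example}

\begin{example}[The Bershadsky--Polyakov algebra]
Let $\g=\mathfrak{sl}_3$, let $f$ be a minimal nilpotent element with its Dynkin grading, and let $p\geq7$.
Then $\W$ has free generators of weights $1,\frac32,\frac32,2$, and its $p$-centre has generators of weights $p,\frac{3p}2,\frac{3p}2,2p$.
The centre has two further generators.
Their weights are $2$ and $3$ if $k=-3$, and $2p$ and $3p$ at every other level.
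They can be chosen in the Harish-Chandra centre if and only if $k=-3$ or $k\notin\F_p$.
\end{example}

\end{document}
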